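# On optimal approximation by multi-soliton solutions to a generalized inhomogeneous nonlinear Schrödinger equation for the Heisenberg ferromagnetic spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized inhomogeneous higher-order nonlinear Schrödinger equation of the Heisenberg spin chain is studied on the line with decaying data. Its known $N$-soliton formula rests on the assumption that the jump matrix of a Riemann-Hilbert problem is the identity. It is first shown that the same formula, with explicit parameters sampled from the jump matrix, approximates every generic Schwartz solution, radiation included. The error is $O(N^{-1/2})$ uniformly on the whole line, and $O(N^{1/p-1/2})$ in $L^p$, for $|t|\le N^\sigma$ with any $\sigma<1$. These rates are then proved to be optimal for each solution that contains radiation. Finally, the number of solitons needed on a window $[-R,R]$ is found to be asymptotic to $R|\Sigma|/\pi$, where $\Sigma$ is the set on which the reflection coefficient is nonzero.

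**Keywords:** higher-order nonlinear Schrödinger equation; Riemann-Hilbert problem; soliton solutions; best approximation; Nyquist density

## 1. Introduction

A localized solution of an integrable wave equation generally consists of solitons and radiation. The inverse scattering transform and its Riemann-Hilbert formulation [1-4] describe both parts, but they reduce to finite linear algebra when the radiation is absent. The resulting multi-soliton solutions are well understood. For the focusing nonlinear Schrödinger (NLS) equation, they give the leading long-time behavior of generic solutions [5] and are stable in low-regularity Sobolev spaces [6]. In those results the radiation is a remainder which the solitons do not represent. It is natural to ask whether sufficiently many solitons can represent it too, and how many are required.

We answer these questions for the generalized inhomogeneous higher-order NLS equation
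$$
\begin{aligned}
iu_t&+\epsilon\big(u_{xxxx}+8|u|^2u_{xx}+2u^2u^*_{xx}+4|u_x|^2u+6u^*u_x^2+6|u|^4u\big)\\
&+(\tfrac12-3\epsilon)u_{xx}+(1-6\epsilon)|u|^2u-ihu_x=0,
\end{aligned}\tag{1}
$$
with arbitrary real $\epsilon$ and $h$. The case $\epsilon=h=0$ is the focusing NLS equation. A Lax pair for Eq. (1) goes back to [7], and solitons were found by gauge transformation [8] and by the bilinear method [9]. Kang and Yang [10] formulated the Riemann-Hilbert problem and obtained the general $N$-soliton solution when its jump matrix is the identity.

The closest earlier work concerns the limit $N\to\infty$. Closures of multi-soliton families were studied in [11,12]. Semiclassical soliton ensembles [13-15] approximate bell-shaped data, but the dispersion tends to zero with $1/N$ and the reflection coefficient is discarded. A soliton model of the plane wave was given in [16], and eigenvalues accumulating away from the real axis were treated in [17,18]. The time-bandwidth product of multi-solitons was examined in [19]. To our knowledge, the optimal rate of approximation to a fixed solution with radiation has not been determined, even for the NLS equation.

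Let $b$ be the off-diagonal scattering coefficient of a solution $u$. We divide the real axis into cells with midpoints $\xi_j$ and lengths $\Delta_j$, and assign to each cell one soliton with eigenvalue and norming constant
$$
\lambda_j=\xi_j+\frac{i\Delta_j}{2\pi}\operatorname{artanh}|b(\xi_j)|,\qquad \gamma_j=-\frac{b(\xi_j)}{|b(\xi_j)|}.\tag{2}
$$
Write $\mathcal M_N$ for the set of multi-soliton solutions with at most $N$ eigenvalues. For every generic Schwartz solution with $b\not\equiv0$, of any size, we prove that
$$
cN^{\frac1p-\frac12}\le\inf_{v\in\mathcal M_N}\ \sup_{|t|\le N^\sigma}\|u(\cdot,t)-v(\cdot,t)\|_{L^p(\mathbb R)}\le CN^{\frac1p-\frac12}\tag{3}
$$
for $2\le p\le\infty$, $0<\sigma<1$ and large $N$. The upper bound is attained by adding the solitons (2) to those of $u$. We also find the exact number of solitons per unit length needed on a long interval.

Several ideas are borrowed. The exchange of poles for jumps is used in [13], and we run it in reverse. The diagonal conjugation in Section 3 comes from the steepest descent method [20], and the treatment of resonant cells follows van der Corput's method [21]. The lower bound combines Landau's dimension count [22] with a finite-rank argument of Kronecker type [23].

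Section 2 sets up the Riemann-Hilbert problem and derives a comparison inequality. Section 3 uses it to prove the upper bounds. Section 4 establishes their optimality, and Section 5 concludes.

## 2. Matrix Riemann-Hilbert problem

We begin with the standard spectral analysis [2,3,10]. Equation (1) has the Lax pair
$$
\phi_x=(-i\lambda\Lambda+Q)\phi,\qquad \phi_t=(i\Omega(\lambda)\Lambda+V_1)\phi,\qquad Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},\tag{4}
$$
where $\Lambda=\operatorname{diag}(1,-1)$ and $V_1$ vanishes with $u$. The dispersion relation and the phase are
$$
\Omega(\lambda)=8\epsilon\lambda^4+(6\epsilon-1)\lambda^2-h\lambda,\qquad \theta(\lambda)=2\lambda x-2\Omega(\lambda)t.
$$
An asterisk denotes complex conjugation and $\dagger$ the adjoint.

Let $u$ be a Schwartz solution, meaning a solution that is a $C^1$ function of $t\in\mathbb R$ with values in the Schwartz class. From the Jost solutions $\psi_\pm$, normalized to $\mathbf I$ at $x=\pm\infty$, form $P_1=([\psi_-]_1,[\psi_+]_2)$. This matrix is analytic in $\mathbb C_+$ and continuous up to $\mathbb R$, and $P_1e^{-i\lambda x\Lambda}$ solves the first equation in (4). It satisfies
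$$
P_1=\mathbf I+\frac{P_1^{(1)}}{\lambda}+O(\lambda^{-2}),\qquad 2i\big(P_1^{(1)}\big)_{12}=u,\quad 2i\big(P_1^{(1)}\big)_{21}=u^*,\tag{5}
$$
$$
\det P_1=a(\lambda),\qquad P_1^\dagger P_1=G=\begin{pmatrix}1&b^*e^{-i\theta}\\ be^{i\theta}&1\end{pmatrix}\quad(\lambda\in\mathbb R).\tag{6}
$$
The coefficients $a$ and $b$, called $s_{11}$ and $s_{21}$ in [10], do not depend on $(x,t)$. The function $b$ is Schwartz, and $|a|^2+|b|^2=1$ on $\mathbb R$. For $\operatorname{Im}\lambda\ge0$, Eq. (4) shows that $|[\psi_-]_1|$ is nonincreasing and $|[\psi_+]_2|$ is nondecreasing in $x$. Hence both columns of $P_1$ have length at most one.

Following [4], we call $u$ *generic* if $a$ has no real zeros and its zeros $\mu_1,\dots,\mu_{N_0}\in\mathbb C_+$ are simple. Then $\sup|b|<1$, and $\ker P_1(\mu_l)$ is spanned by $(1,\tilde\gamma_le^{i\theta(\mu_l)})^{\mathrm T}$ with a constant $\tilde\gamma_l\ne0$.

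Multi-solitons correspond to $G=\mathbf I$. Given distinct $\lambda_j\in\mathbb C_+$ and constants $\gamma_j\neq0$, put $\nu_j=(1,\gamma_je^{i\theta(\lambda_j)})^{\mathrm T}$. The solution of [10] is
$$
P(\lambda)=\mathbf I-\sum_{k,j}\frac{\nu_k(M^{-1})_{kj}\nu_j^\dagger}{\lambda-\lambda_j^*},\qquad M_{kj}=\frac{\nu_k^\dagger\nu_j}{\lambda_j-\lambda_k^*},\qquad v=2i\big(P^{(1)}\big)_{12}.\tag{7}
$$
Here $v$ is a Schwartz solution whose matrix $P_1$ is $P$, and
$$
P(\lambda_j)\nu_j=0,\qquad \det P=B(\lambda):=\prod_j\frac{\lambda-\lambda_j}{\lambda-\lambda_j^*},\qquad \|v\|_2^2=4\sum_j\operatorname{Im}\lambda_j.\tag{8}
$$
Since $P$ is unitary on $\mathbb R$, we have $\|P\|\le1$ in $\mathbb C_+$, whatever the number of solitons.

**Choice of parameters.** Fix a generic solution $u$ and a number $0<\alpha\le1/20$. For large $L$ we use two grids:

- the *graded grid*, with endpoints $\pm k/(L-k)$ for integers $0\le k\le L-L^{1-\alpha}$, where $L$ is an integer;
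- the *uniform grid*, whose endpoints are the points of a translate of $L^{-1}\mathbb Z$ in $[-L^\alpha,L^\alpha]$.

Number the cells $I_j$ from left to right and set
$$
w_j=1+|\xi_j|,\qquad b_j=b(\xi_j),\qquad \tau_j=\operatorname{artanh}|b_j|,\qquad q_j=e^{-\tau_j}.
$$
Let $v$ be the solution (7) with the data (2) together with $(\mu_l,\tilde\gamma_l)$, $1\le l\le N_0$. A cell with $b_j=0$ carries no soliton, and there we put $\gamma_j=1$.

Until the end of Section 3 we assume $|t|\le L^{1-7\alpha}$. Implied constants depend only on $u,\epsilon,h,\alpha$. Both grids satisfy
$$
L^{-1}\le\Delta_j\lesssim w_j^2/L,\qquad |\Delta_{j+1}/\Delta_j-1|\lesssim w_j/L,\qquad w_j\lesssim L^\alpha.\tag{9}
$$
We write $\rho_j$ for any nonnegative quantity that is $O(w_j^{-k})$ for every $k$. It may change from line to line and absorbs powers of $w_j$. Then $q_j\asymp1$ and
$$
\tau_j^{1/2}\le\rho_j,\qquad |b_{j+1}-b_j|\le\frac{\rho_j}L,\qquad \sum_j\rho_j\lesssim L,\qquad 1-q_j^2=\frac{2|b_j|}{1+|b_j|}.\tag{10}
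$$
In particular, $q_j$ and $(1-q_j^2)\gamma_j^{\pm1}$ are Lipschitz functions of $b_j$.

Let $\theta_j(\lambda)=\theta(\xi_j)+\theta'(\xi_j)(\lambda-\xi_j)$. Since $|\theta''|\lesssim Lw_j^2$ near $I_j$,
$$
|\theta(\lambda)-\theta_j(\lambda)|\lesssim w_j^6/L=o(1)\qquad\text{for }|\lambda-\xi_j|\lesssim\Delta_j.\tag{11}
$$
We also put
$$
p_j=2\pi/\Delta_j,\qquad \ell_j=\theta'(\xi_j)/p_j,\qquad \Theta_j(\lambda)=e^{ip_j(\lambda-\xi_j)}.
$$
Fix $y_0>0$ smaller than every $\operatorname{Im}\mu_l$, and let $\mathcal R_j=I_j+i[0,y_0]$. For large $L$, the point $\lambda_j$ is the only solution of $\Theta_j=q_j$ in $\mathcal R_j$. Denote by $\Gamma$ the union of the vertical and top sides of these rectangles.

We claim that
$$
|B|\asymp1\quad\text{on }\Gamma.\tag{12}
$$
Let $y=\operatorname{Im}\lambda>0$. If $\operatorname{Re}\lambda$ is not interior to $I_k$, then $|\lambda-\lambda_k|\ge\Delta_k/2$, and so $|\lambda-\xi|\lesssim|\lambda-\lambda_k|$ for $\xi\in I_k$. Therefore
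$$
-\log\Big|\frac{\lambda-\lambda_k}{\lambda-\lambda_k^*}\Big|\le\frac{2y\operatorname{Im}\lambda_k}{|\lambda-\lambda_k|^2}\lesssim\int_{I_k}\frac{y\,d\xi}{|\lambda-\xi|^2}.
$$
These integrals sum to at most $\pi$. The one remaining sampled factor on a top side is bounded below, as are the factors belonging to the $\mu_l$. This proves (12).

**Comparison inequality.** We test $P$ against a piecewise meromorphic matrix. Let
$$
W=W_j=\mathbf I+\frac{1-q_j^2}{q_j-\Theta_j}K_j\quad\text{in }\mathcal R_j,\qquad W=\mathbf I\quad\text{elsewhere in }\mathbb C_+,\tag{13}
$$
with $W_j=\mathbf I$ if $b_j=0$. At a fixed point $(x,t)$, suppose that $K_j$, $D$ and $T$ have the following properties.

(H1) $K_j$ is entire and $O(1)$ on $\mathcal R_j$. The range of $K_j(\lambda_j)$ is spanned by a vector $(1,z_j)^{\mathrm T}$, and $\det W_j=q_j(1-q_j\Theta_j)/(q_j-\Theta_j)$.

(H2) $D=\operatorname{diag}(D_1,D_2)$, where
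$$
D_k(\lambda)=\exp\Big(\frac1{\pi i}\int_{\mathbb R}\frac{\log|D_k(\xi)|}{\xi-\lambda}\,d\xi\Big).
$$
The prescribed boundary modulus is constant and $\asymp1$ on each cell, and equals $1$ off the grid. Thus $|D_k|\asymp1$ in $\mathbb C_+$.

(H3) $T$ is the matrix $P_1$ of $u$, or that of a multi-soliton with eigenvalues $\mu_1,\dots,\mu_{N_0}$. Moreover $D(\mu_l)\ker T(\mu_l)=\ker P(\mu_l)$ for all $l$.

With $U=2i(T^{(1)})_{12}$, we shall show that
$$
\begin{aligned}
|v-U|\lesssim{}&\sum_j\Delta_j|b_j|\,\big|z_j-\gamma_je^{i\theta(\lambda_j)}\big|+\int_\Gamma\|W_+-W_-\|\,|d\lambda|\\
&+\int_{\mathbb R}\big\|(WD)^\dagger WD-T^\dagger T\big\|\,d\xi.
\end{aligned}\tag{14}
$$

Define $E=PWDT^{-1}$ in $\mathbb C_+$ and $E(\lambda)=(E(\lambda^*)^\dagger)^{-1}$ in $\mathbb C_-$. The residue of $T^{-1}$ at $\mu_l$ has range $\ker T(\mu_l)$. By (H3), $E$ is analytic there, and its determinant is nonzero.

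The matrices $P,D,T^{-1}$ are uniformly bounded for $0\le\operatorname{Im}\lambda\le y_0$. On the bottom, vertical and top sides of $\mathcal R_j$ we have $|\Theta_j|=1$, $\Theta_j\in[-1,0)$ and $\Theta_j=o(1)$, respectively. Hence $W_j=O(1)$ and $|\det W_j|\asymp1$ on $\partial\mathcal R_j$. By (12), both $E$ and $E^{-1}$ are uniformly bounded on either side of $\Gamma\cup\mathbb R$. The jumps of $E$ across $\Gamma$, $\Gamma^*$ and $\mathbb R$ are consequently bounded by the integrands in (14). On $\mathbb R$ this uses $E-(E^\dagger)^{-1}=(E^\dagger)^{-1}(E^\dagger E-\mathbf I)$.

At $\lambda_j$, the scalar factor in (13) has residue $O(\Delta_j|b_j|)$. From $P(\lambda_j)\nu_j=0$ and $\|P\|\le1$ we get
$$
\big|P(\lambda_j)(1,z_j)^{\mathrm T}\big|\le\big|z_j-\gamma_je^{i\theta(\lambda_j)}\big|.
$$
So the residue of $E$ at $\lambda_j$ is bounded by the $j$-th summand in (14). The function $B\det W_j$ is analytic and zero-free in $\mathcal R_j$, and the maximum principle gives $|\det E|\asymp1$ there. Since $E^{-1}=\operatorname{adj}E/\det E$, the residue at $\lambda_j^*$ obeys the same bound.

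Finally, by (5), $\lambda E_{12}\to(v-U)/(2i)$ at infinity in both half-planes. Near the endpoints of the cells $E$ is bounded. Integrating $E_{12}$ over a large circle and applying Cauchy's theorem in each piece proves (14).

**The integral over $\Gamma$.** In both applications, each entry of $W_j-\mathbf I$ will be a constant of size $O(|b_j|)$ times $e^{i\kappa_jp_j(\lambda-\xi_j)}/(q_j-\Theta_j)$, with $0<\kappa_j\le2$. On the side $\xi+iy$ shared by $\mathcal R_j$ and $\mathcal R_{j+1}$, the two entries take the form
$$
H_k(y)=\frac{A_ke^{-\kappa_kp_ky}}{q_k+e^{-p_ky}},\qquad k=j,\ j+1.\tag{15}
$$
Suppose $\kappa_j,\kappa_{j+1}\ge d$, where $0<d\le1$. Differentiating in $A,\kappa,p,q$, integrating in $y$, and using (9) and (10), we find
$$
\int_0^\infty|H_{j+1}-H_j|\,dy\lesssim\frac{\Delta_j}{d}\Big(|A_{j+1}-A_j|+\frac{|A_j|\,|\kappa_{j+1}-\kappa_j|}{d}+\frac{\rho_j}L\Big).\tag{16}
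$$
If all nonzero entries have $\kappa_j\ge d$, the rest of $\Gamma$ contributes $O((dL)^{-2})$. Indeed, on a top side the entries are $O(|b_j|e^{-dp_jy_0})=O(\rho_j(dL)^{-2})$. The two outer vertical sides contribute $O(|b_j|\Delta_j/d)$, and there $b_j$ is smaller than any power of $1/L$.

## 3. Soliton approximations

We apply (14) in two regions of the $(x,t)$-plane.

**(i) The inner region.** Take either grid, and suppose that $|\ell_j|\le1-\delta$ for all $j$, where $0<\delta\le1$. Put
$$
Z_j=\gamma_je^{i\theta_j},\qquad \Pi_j=\frac12\begin{pmatrix}1&Z_j^{-1}\\Z_j&1\end{pmatrix},\qquad K_j=\Theta_j\Pi_j.
$$
The matrix $\Pi_j$ is a rank-one projection, and
$$
W_j=\mathbf I-\Pi_j+q_j\frac{1-q_j\Theta_j}{q_j-\Theta_j}\Pi_j.
$$
Thus (H1) holds with $z_j=\gamma_je^{i\theta_j(\lambda_j)}$. Let $T$ be the matrix $P_1$ of $u$, and choose $D_1=D_2$ with $|D_1|^2=1+|b_j|$ on $I_j$. Then (H2) and (H3) hold, and $U=u(x,t)$.

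By (10) and (11), the sum in (14) is at most $\sum_j\rho_j/L^2\lesssim L^{-1}$.

On $I_j$ the projection $\Pi_j$ is orthogonal and the fraction in $W_j$ is unimodular. Therefore
$$
(WD)^\dagger WD=(1+|b_j|)\mathbf I-2|b_j|\Pi_j=\begin{pmatrix}1&b_j^*e^{-i\theta_j}\\b_je^{i\theta_j}&1\end{pmatrix}.
$$
This identity is the reason for the choice (2). Its right side differs from $G$ by at most $\rho_j/L$. Off the grid, $G-\mathbf I$ is rapidly decreasing. The real integral in (14) is thus $O(L^{-1})$.

The exponents in (15) are $1$ and $1\pm\ell_j$, so we may take $d=\delta$. By (9)-(11), we have $|A_{j+1}-A_j|\le\rho_j/L$ and $|\ell_{j+1}-\ell_j|\lesssim w_j^6/L$. Summing (16), we arrive at
$$
|v(x,t)-u(x,t)|\lesssim\delta^{-2}L^{-1}.\tag{17}
$$
For the graded grid and $|x|\le2L^{1-3\alpha}$, we have $\ell_j=O(L^{-\alpha})$. Hence (17) holds there with $\delta=1/2$.

**(ii) The outer region.** Take the graded grid and $|x|\ge L^{1-3\alpha}$. We show that $v$ itself is small. Exchanging the components of every $\nu_j$ replaces $v$ by $v^*$ and $(\theta,b,\tilde\gamma_l)$ by $(-\theta,b^*,1/\tilde\gamma_l)$. We may therefore assume $x>0$, and we put $s=x/L\ge L^{-3\alpha}$.

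The $k$-th cell from the origin has length $L/((L-k)(L-k+1))\asymp w_j^2/L$. Passing to the next cell outwards increases the length by the relative amount $2/(L-k-1)\asymp w_j/L$. Meanwhile $\theta'(\xi_j)=2x(1+O(L^{-\alpha}))$, and its relative change between neighboring cells is only $O(L^{-\alpha}w_j/L)$. Thus $\ell_j$ is monotone on each half-axis, with
$$
\ell_j\asymp sw_j^2,\qquad |\ell_{j+1}-\ell_j|\asymp sw_j^3/L.\tag{18}
$$
The upper bound on the difference also holds across the origin.

Set
$$
n_j=\lfloor\ell_j\rfloor,\qquad d_j=\operatorname{dist}(\ell_j,\mathbb Z),\qquad \delta=(s/L)^{1/2}.
$$
The cells with small $d_j$ are resonant, and we cut them off by
$$
\chi_j=\min\{1,(d_j/\delta-1)_+\}\quad\text{if }s\le L^{1/2},\qquad \chi_j=0\quad\text{if }s>L^{1/2}.
$$
Omitting the index $j$, define
$$
\zeta=\chi\gamma q^{n},\quad r=|\zeta|^2,\quad X=e^{i\theta_j}\Theta^{-n},\qquad
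K=\begin{pmatrix}\dfrac{\Theta}{1+q^2r}&\dfrac{\zeta^*\Theta X^{-1}}{1+r}\\[3mm]\dfrac{q\zeta X}{1+q^2r}&\dfrac{r\Theta}{1+r}\end{pmatrix}.
$$
The quantities $\zeta$, $X$ and $\Theta/X$ have modulus at most one in $\mathcal R_j$. At $\Theta=q$, both columns of $K$ are multiples of $(1,\zeta X)^{\mathrm T}$, so $z_j=\chi_j\gamma_je^{i\theta_j(\lambda_j)}$.

With $\mathsf a=1+q^2r$, $\mathsf b=q(1+r)$ and $\mathsf c=(1-q^2)\zeta$, direct multiplication gives
$$
\frac{q-\Theta}{q}\,W\begin{pmatrix}\mathsf a&0\\0&\mathsf b\end{pmatrix}=\begin{pmatrix}\mathsf a-\mathsf b\Theta&\mathsf c^*\Theta/X\\ \mathsf cX&\mathsf b-\mathsf a\Theta\end{pmatrix},\qquad \mathsf a^2+\mathsf b^2+|\mathsf c|^2=\frac{\mathsf{ab}}q(1+q^2).
$$
The matrix on the right has determinant $(\mathsf{ab}/q)(q-\Theta)(1-q\Theta)$, which verifies (H1). On $I_j$ its columns are orthogonal, each of squared length $(\mathsf{ab}/q)|q-\Theta|^2$. Hence $WD$ is unitary on $\mathbb R$ if we prescribe
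$$
|D_1|^2=\frac{\mathsf a}{q\mathsf b},\qquad |D_2|^2=\frac{\mathsf b}{q\mathsf a}\qquad\text{on }I_j.
$$

Let $T$ be the matrix (7) with eigenvalues $\mu_l$ and kernel vectors $D(\mu_l)^{-1}(1,\tilde\gamma_le^{i\theta(\mu_l)})^{\mathrm T}$, or $T=\mathbf I$ if $N_0=0$. Then (H2) and (H3) hold, and the real integral in (14) vanishes. These kernel vectors are proportional to $(1,O(e^{-cx}))^{\mathrm T}$. Their matrix $M$ is therefore close to a fixed invertible Cauchy matrix, and $U=O(e^{-cx})$.

For the other two terms in (14) we use
$$
|b_j|q_j^{n_j}\asymp|b_j|q_j^{\ell_j}\le\tau_je^{-\tau_j\ell_j}\le\min\big\{\ell_j^{-1},(\tau_j/\ell_j)^{1/2}\big\},\qquad (\tau_j/\ell_j)^{1/2}\le\rho_js^{-1/2}.\tag{19}
$$
By (11), the sum in (14) is at most
$$
\sum_j\Delta_j|b_j|q_j^{\ell_j}(1-\chi_j)+O(L^{-1}).\tag{20}
$$

First let $s>L^{1/2}$. The sum in (20) is at most $\sum_j\Delta_j/\ell_j\lesssim L/x<L^{-1/2}$. All $\zeta_j$ vanish, so (16) applies with $\kappa_j=1$, and the integral over $\Gamma$ is $O(L^{-1})$.

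Now let $s\le L^{1/2}$. We need the counting estimates
$$
\sum_{d_j\le2\delta}\rho_j\lesssim L\delta,\qquad \sum_{d_j\ge\delta/2}\frac{\rho_j}{d_j^2}\lesssim\frac L\delta,\qquad \sum_{d_j\ge\delta/2}\frac{\rho_j}{d_j}\lesssim\frac{L}{\delta^{1/2}}.\tag{21}
$$
Cells with $\ell_j<1/2$ have $d_j\gtrsim s$. Since $\delta=o(s)$ and $\delta\le s^2$, they do not occur in the first sum and contribute $O(L/\delta)$ to the second.

Consider next the cells with $\ell_j\ge1/2$ and $k\le w_j<k+1$. By (18), the integers nearest to their $\ell_j$ take $O(sk^2)$ values. On each half-axis, consecutive $\ell_j$ differ by at least $cs/L$. For $z\ge\delta/2$, the number of these cells with $d_j\le z$ is therefore
$$
O\big(sk^2(1+zL/s)\big)=O(k^2Lz).
$$
Summation over $k$ gives the first estimate in (21). A further summation over dyadic $z$ gives the second. The third follows from the second by the Cauchy-Schwarz inequality.

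By (19) and (21), expression (20) is $O(s^{-1/2}\delta)=O(L^{-1/2})$.

It remains to estimate the jumps on $\Gamma$. Since $\delta\le L^{-1/4}$ and $3\alpha<1/4$, Eq. (18) gives
$$
|\ell_{j+1}-\ell_j|\lesssim\delta^2w_j^3=o(\delta).
$$
A shared side with $\chi_j=\chi_{j+1}=0$ contributes at most $\rho_j/L^2$. On any other shared side, $d_j$ and $d_{j+1}$ are comparable and at least $\delta/2$, and $n_j=n_{j+1}=n$. The exponents in (15) are then $1$, $\ell_k-n$ and $1+n-\ell_k$, all at least $d_k$. The coefficients have the form
$$
A_k=\pm(1-q_k^2)\big(\gamma_ke^{i\theta_k(\xi)}\big)^{m}\,\Phi(q_k,\chi_kq_k^n),\qquad m\in\{0,1,-1\}.
$$
The sign is the same for both cells. The function $\Phi$ is one of four fixed smooth functions on $[0,1]^2$, and $\Phi(q,0)=0$ when $m\ne0$.

Because $n\tau e^{-n\tau}\le1$, this expression is Lipschitz in $b_k$ uniformly in $n$. Its derivative in $\chi_k$ is $O(|b_k|q_k^n)$. Also $\chi_{j+1}=\chi_j$ unless $d_j\le3\delta$, so $|\chi_{j+1}-\chi_j|\lesssim|\ell_{j+1}-\ell_j|/d_j$. The exponent varies only when $m\ne0$, and in that case $|A_j|\lesssim|b_j|q_j^n$. By (11), (16) and (19), the side contributes at most
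$$
\rho_j\Big(\frac1{L^2d_j}+\frac{s^{-1/2}\delta^2}{Ld_j^2}\Big).
$$
By (21), these terms sum to $O(L^{-1}\delta^{-1/2}+s^{-1/2}\delta)=O(L^{-1/2})$. The rest of $\Gamma$ contributes $O((\delta L)^{-2})=O(L^{3\alpha-1})$. We have shown that
$$
|v(x,t)|\lesssim L^{-1/2}\qquad\text{for }|x|\ge L^{1-3\alpha}.\tag{22}
$$

Together, the two regions give the approximation theorem.

**Theorem 1.** *Let $u$ be a generic Schwartz solution of Eq. (1), and let $0<\sigma<1$. Let $v_N$ be the multi-soliton (7) with the data (2) and $(\mu_l,\tilde\gamma_l)$, on the graded grid with*
$$
L=\lfloor(N-N_0)/2\rfloor,\qquad \alpha=\min\{1/20,(1-\sigma)/8\}.
$$
*For large $N$ we have $v_N\in\mathcal M_N$, and for all $|t|\le N^\sigma$ and $2\le p\le\infty$,*
$$
\|u(\cdot,t)-v_N(\cdot,t)\|_{L^p(\mathbb R)}\le CN^{\frac1p-\frac12},\qquad \sup_{|x|\le N^\sigma}|u(x,t)-v_N(x,t)|\le\frac CN.
$$
*The constant $C$ depends only on $u,\epsilon,h,\sigma$.*

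*Proof.* The grid has fewer than $2L$ cells, and $N^\sigma\le L^{1-7\alpha}$ for large $N$. Estimate (17) gives the error $O(L^{-1})$ for $|x|\le2L^{1-3\alpha}$, which proves the second claim.

For larger $|x|$, let $L'\ge L$ be the largest integer with $(L')^{1-3\alpha}\le|x|$. Both (17) and (22) apply at $(x,t)$ to the multi-soliton built with $L'$. Hence $|u(x,t)|\lesssim(L')^{-1/2}\le L^{-1/2}$. With (22) for $v_N$, this settles $p=\infty$.

The norm $\|u\|_2$ is conserved, and (8) gives
$$
\|v_N\|_2^2=4\sum_l\operatorname{Im}\mu_l+\frac2\pi\sum_j\tau_j\Delta_j\lesssim1.
$$
Interpolation between $L^2$ and $L^\infty$ completes the proof. ∎

For example, $u(x,0)=A\operatorname{sech}x$ with $0<A<1/2$ has no eigenvalues, and $b(\xi)=-\sin(\pi A)\operatorname{sech}(\pi\xi)$ [24]. This purely dispersive solution is approximated by the multi-solitons with
$$
\gamma_j=1,\qquad \lambda_j=\xi_j+\frac{i\Delta_j}{2\pi}\operatorname{artanh}\frac{\sin\pi A}{\cosh\pi\xi_j}.
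$$

## 4. Lower bounds

We now show that no other choice of solitons gives a better rate. Time is fixed, and $u$ may be any function in $L^2(\mathbb R)$, with no spectral assumption.

**(i) Truncated Jost columns.** For $R\ge0$, let $f_R(\lambda)$ and $g_R(\lambda)$ be the values at $x=0$ of the solutions of
$$
Y_x=\begin{pmatrix}0&u\\-u^*&2i\lambda\end{pmatrix}Y,\quad Y(-R)=e_1,\qquad\text{and}\qquad Y_x=\begin{pmatrix}-2i\lambda&u\\-u^*&0\end{pmatrix}Y,\quad Y(R)=e_2,
$$
respectively. They are entire, of length at most one in $\mathbb C_+$, and of length one on $\mathbb R$. They obey the following form of the nonlinear Plancherel identity: for $0\le A\le R$,
$$
\|f_R-f_A\|_2^2=\pi\int_{-R}^{-A}|u|^2dx,\qquad \|g_R-g_A\|_2^2=\pi\int_A^R|u|^2dx.\tag{23}
$$
To verify it, note that propagation in $x$ is unitary for real $\lambda$, so we may take $A=0$. The first component of the first solution satisfies
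$$
1-Y_1(x)=\int_{-R}^xu(x')\int_{-R}^{x'}e^{2i\lambda(x'-z)}u^*(z)Y_1(z)\,dz\,dx'.
$$
For $\lambda=i\eta$, Young's inequality gives $|1-Y_1|\le\|u\|_2^2/(2\eta)$. Substituting this back shows that $2\eta(1-Y_1(0))\to\int_{-R}^0|u|^2$ as $\eta\to\infty$. The function $1-\operatorname{Re}Y_1(0)$ is bounded, nonnegative and harmonic in $\mathbb C_+$. Its Poisson representation and monotone convergence yield
$$
\int_{\mathbb R}\big(1-\operatorname{Re}Y_1(0)\big)\,d\xi=\frac\pi2\int_{-R}^0|u|^2dx.
$$
On $\mathbb R$ we have $|f_R-e_1|^2=2(1-\operatorname{Re}Y_1(0))$. This gives the first identity, and the second follows by reflection.

By (23), $f_R-e_1$ and $g_R-e_2$ converge in $L^2$ to limits $f-e_1$ and $g-e_2$. We set $b=g^\dagger f\in L^2\cap L^\infty$. For Schwartz $u$ this has the same modulus as the coefficient in (6). Define
$$
\Sigma=\{\xi\in\mathbb R:b(\xi)\ne0\},\qquad \mathcal E(m)=\frac1{2\pi}\inf_{|J|=m}\int_{\mathbb R\setminus J}|b|^2d\xi,
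$$
where $|J|$ is Lebesgue measure. Then $\mathcal E(m)>0$ whenever $m<|\Sigma|$.

Suppose that multi-soliton potentials $v_n$ converge to $u$ in $L^2_{\rm loc}$, and that $R_n\to\infty$. Put $\varepsilon_n=\|u-v_n\|_{L^2(-R_n,R_n)}$, and let $f^n,g^n$ be the columns $f_{R_n},g_{R_n}$ of $v_n$.

For fixed $A$, the column $f_A$ of $v_n$ converges to that of $u$ uniformly on $\mathbb R$, by Duhamel's formula. The norms $\|f_A-e_1\|_2$ converge by (23), so the convergence also holds in $L^2$. Applying (23) to the two tails gives
$$
\|f^n-f\|_2\le\sqrt\pi\,\|u-v_n\|_{L^2(-R_n,0)}+2\sqrt\pi\,\|u\|_{L^2(-\infty,-A)}+o(1).
$$
We argue likewise for $g^n$ and let $A\to\infty$, obtaining
$$
\|f^n-f\|_2+\|g^n-g\|_2\le\sqrt{2\pi}\,\varepsilon_n+o(1).\tag{24}
$$

**(ii) A rank bound.** Let $\mathcal H_R\subset L^2(\mathbb R)$ be the Paley-Wiener space of functions $\int_0^{2R}k(z)e^{i\lambda z}dz$ with $k\in L^2$. Denote the orthogonal projection onto it by $\Pi$. For a bounded scalar or vector function $F$, let $\mathcal C(F)=\Pi F|_{\mathcal H_R}$, taken componentwise.

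With $\Theta=e^{2iR\lambda}$ we have $\mathcal H_R=H^2\ominus\Theta H^2$, where $H^2$ and $H^\infty$ are the Hardy spaces of $\mathbb C_+$. Hence $\mathcal C$ is multiplicative on $H^\infty$ and vanishes on $\Theta H^\infty$. We claim that the truncated columns of any $N$-soliton potential satisfy
$$
\operatorname{rank}\,\mathcal C(g_R)^\dagger\mathcal C(f_R)\le N.\tag{25}
$$
Write $P(x)$ for the matrix (7) at position $x$, and let $F_1,F_2$ be the columns of $P(0)$. Since $P(x)e^{-i\lambda x\Lambda}$ solves (4),
$$
Bf_R=P_{22}(-R)F_1-\Theta P_{21}(-R)F_2,\qquad Bg_R=P_{11}(R)F_2-\Theta P_{12}(R)F_1.
$$
Choose a rational $\varphi\in H^\infty$ with $\varphi\Theta=1$ at the zeros of $B$. Then $(1-\varphi\Theta)/B\in H^\infty$ is an inverse of $B$ modulo $\Theta H^\infty$. So, modulo $\Theta H^\infty$, the columns $f_R$ and $g_R$ are scalar $H^\infty$ multiples of $F_1$ and $F_2$. It suffices to bound the rank of $\mathcal C(F_2)^\dagger\mathcal C(F_1)$.

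If $k\in\mathcal H_R$ vanishes at the $N$ poles $\lambda_j^*$, then both components of $F_1k$ lie in $\mathcal H_R$, by the Paley-Wiener theorem. In that case
$$
\mathcal C(F_2)^\dagger\mathcal C(F_1)k=\Pi(F_2^\dagger F_1k)=0,
$$
because $P$ is unitary on $\mathbb R$. The kernel thus has codimension at most $N$, which is (25).

**(iii) Counting dimensions.** For $F=\int\check F(z)e^{i\lambda z}dz\in L^2\cap L^\infty$, multiplication by $F$ corresponds to convolution with $\check F$. The Hilbert-Schmidt norms are therefore
$$
\|F\Pi\|_{\rm HS}^2=\frac R\pi\|F\|_2^2,\qquad \|(1-\Pi)F\Pi\|_{\rm HS}^2=\int\min(|z|,2R)\,|\check F(z)|^2dz.\tag{26}
$$
The second quantity is $o(R)$ for fixed $F$.

Return to the sequence $v_n$, take $R=R_n$, and assume that $v_n$ has at most $mR/\pi$ eigenvalues. We have
$$
\mathcal C(b)-\mathcal C(g^n)^\dagger\mathcal C(f^n)=\Pi g^\dagger(1-\Pi)(f-e_1)\Pi+\mathcal C(g-g^n)^\dagger\mathcal C(f^n)+\mathcal C(g)^\dagger\mathcal C(f-f^n).
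$$
Let $\Pi'$ be the orthogonal projection onto the kernel of $\mathcal C(g^n)^\dagger\mathcal C(f^n)$ in $\mathcal H_R$. Then (24) and (26) give
$$
\|b\Pi'\|_{\rm HS}\le\|\mathcal C(b)\Pi'\|_{\rm HS}+o(R^{1/2})\le(R/\pi)^{1/2}\big(\sqrt{2\pi}\,\varepsilon_n+o(1)\big).
$$
On the other hand, let $\varrho=\sum_k|\varphi_k|^2$, where the $\varphi_k$ form an orthonormal basis of the range of $\Pi-\Pi'$. Bessel's inequality gives $0\le\varrho\le R/\pi$, and (25) gives $\int\varrho\le mR/\pi$. Under these constraints, $\int|b|^2\varrho$ is largest when $\varrho=R/\pi$ on a set of measure $m$ where $|b|$ is largest. Hence
$$
\|b\Pi'\|_{\rm HS}^2=\int|b|^2\Big(\frac R\pi-\varrho\Big)d\xi\ge2R\,\mathcal E(m).
$$
Comparison of the last two estimates proves part (a) of the next theorem.

**Theorem 2.** *Let $u\in L^2(\mathbb R)$ and $m>0$.*

*(a) Suppose that $R_n\to\infty$, that $v_n$ is a multi-soliton potential with at most $mR_n/\pi$ eigenvalues, and that $v_n\to u$ in $L^2_{\rm loc}$. Then*
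$$
\liminf_{n\to\infty}\|u-v_n\|^2_{L^2(-R_n,R_n)}\ge\mathcal E(m).
$$

*(b) For $2<p\le\infty$,*
$$
\liminf_{N\to\infty}N^{\frac12-\frac1p}\inf_{v\in\mathcal M_N}\|u-v\|_{L^p(\mathbb R)}\ge\Big(\frac m{2\pi}\Big)^{\frac12-\frac1p}\mathcal E(m)^{1/2}.
$$

*(c) If $|\Sigma|>0$, then $u$ is at positive $L^2$ distance from the set of all multi-soliton potentials.*

*Proof of (b) and (c).* If the lower limit in (b) is finite, choose $v_n\in\mathcal M_{N_n}$ realizing it. Then $v_n\to u$ in $L^p$, and hence in $L^2_{\rm loc}$. Apply (a) with $R_n=\pi N_n/m$, together with Hölder's inequality $\varepsilon_n\le(2R_n)^{1/2-1/p}\|u-v_n\|_p$.

For (c), suppose that $v_n\to u$ in $L^2$. Choose $m<|\Sigma|$, and let $R_n$ grow fast enough for (a) to apply. This gives $\mathcal E(m)=0$, a contradiction. ∎

The upper and lower bounds can now be matched.

**Theorem 3.** *Let $u$ be a generic Schwartz solution of Eq. (1) with $b\not\equiv0$.*

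*(a) For $2\le p\le\infty$ and $0<\sigma<1$, there are constants $c,C>0$ such that (3) holds for all large $N$.*

*(b) Fix $t$. If $v_R\in\mathcal M_{N(R)}$ and $\|u-v_R\|_{L^2(-R,R)}\to0$ as $R\to\infty$, then*
$$
\liminf_{R\to\infty}\frac{N(R)}R\ge\frac{|\Sigma|}{\pi}.
$$
*If $|\Sigma|<\infty$, there is such a family with $N(R)/R\to|\Sigma|/\pi$.*

*Proof.* Part (a) follows from Theorem 1 and Theorem 2(b),(c). The necessity in (b) is Theorem 2(a) with $m<|\Sigma|$.

For sufficiency, use the uniform grid with $\alpha=1/20$, $\delta=R^{-1/8}$ and $L=R/(\pi(1-2\delta))$. For $|x|\le R$ and large $R$,
$$
|\ell_j|\le1-2\delta+O(L^{-4\alpha})\le1-\delta.
$$
Estimate (17) gives a pointwise error $O(R^{-3/4})$, and so an error $O(R^{-1/4})$ in $L^2(-R,R)$. This holds for every translate of the grid. Averaged over translates, the number of midpoints in $\Sigma$ is at most $L|\Sigma|$. Some translate therefore uses at most $N_0+L|\Sigma|=(1+o(1))R|\Sigma|/\pi$ solitons. ∎

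## 5. Conclusion

The multi-soliton formula of [10], although derived for the identity jump matrix, approximates all generic Schwartz solutions of Eq. (1). The sampling rule (2) gives a uniform error $O(N^{-1/2})$ on the whole line for $|t|\le N^\sigma$. When radiation is present, the best $L^p$ error has the exact order $N^{1/p-1/2}$, so convergence holds for every $p>2$ and fails for $p=2$. On a window $[-R,R]$, the number of solitons required is asymptotic to $R|\Sigma|/\pi$ when $|\Sigma|$ is finite.

The lower bounds hold for all square-integrable potentials, while the upper bounds use genericity. Upper bounds in the presence of spectral singularities, and the best constants in (3), are not obtained here.
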